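\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Pb}{\overline P}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\res}{res}
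\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\inv}{inv}

\title{The alternating rank theorem for M\"obius numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest absolute value of the M\"obius number of an arbitrary family of nonempty proper subsets of an $n$-element set.
It is the Euler number~$E_n$, and it is attained only by the sets of odd size and by the sets of even size.
More generally, we prove that in the face lattice of any convex polytope, and in any Gorenstein* poset, taking every other rank maximizes both the absolute M\"obius number and the total Betti number among all subposets.
We also show that in Boolean lattices and subspace lattices each individual Betti number is maximized by a rank selection.
These results extend theorems of Sagan, Yeh and Ziegler and of Readdy from rank selections to arbitrary subposets.
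\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Posets are finite, subposets carry the induced order, and homology is taken over a fixed field~$\kk$.
For a poset~$Q$, let~$\Delta(Q)$ be its order complex, and put
$$
b_i(Q)=\dim\Ht_i(\Delta(Q)),\qquad b(Q)=\sum_{i\geq-1}b_i(Q).
$$
In particular,~$b(\varnothing)=1$.
The \emph{M\"obius number}~$\mu(Q)$ is the value~$\mu(\zero,\one)$ in the poset obtained by adjoining to~$Q$ a new least element~$\zero$ and a new greatest element~$\one$.
For a bounded graded poset~$P$ with rank function~$\rho$, we write~$\Pb=P\setminus\{\zero,\one\}$.
The \emph{rank selection}~$P_S$ consists of the elements of~$\Pb$ whose rank lies in~$S$.
The elements of~$\Pb$ of odd rank form~$P_{\odd}$, and those of even rank form~$P_{\even}$.

How large can~$|\mu(Q)|$ be?
Ziegler answered this question for posets with a given number of elements~\cite{Ziegler1991}, and Kozlov treated the total Betti number in the same setting~\cite{Kozlov1999}.
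Sagan, Yeh and Ziegler~\cite{SYZ1994} considered the problem for subposets of the Boolean lattice~$B_n$.
They solved it for three classes: lower order ideals, intervals of ranks, and arbitrary rank selections.
The last class gives the largest value, namely the \emph{Euler number}~$E_n$ defined by
$$
\sum_{n\geq0}E_n\frac{x^n}{n!}=\sec x+\tan x.
$$
This is equivalent to the theorem of Niven~\cite{Niven1968} and de~Bruijn~\cite{deBruijn1970} that the alternating permutations form a largest descent class.
Readdy~\cite{Readdy1995} studied the corresponding problems for the cross-polytope.
She also showed that Stanley's nonnegativity theorem for the $cd$-index~\cite{Stanley1994} makes~$P_{\odd}$ and~$P_{\even}$ optimal among the rank selections of the face lattice~$P$ of any polytope.
By Karu's theorem~\cite{Karu2006}, the same argument applies to all Gorenstein* posets.
These results leave open the maximum over all subposets.
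To our knowledge, it has remained undetermined even for~$B_n$.

A bounded graded poset with~$\zero\neq\one$ is \emph{Gorenstein*} if every open interval~$(x,y)$ has the reduced homology of a sphere of dimension~$\rho(y)-\rho(x)-2$.
Face lattices of convex polytopes are Gorenstein*.
So are face posets of regular cell decompositions of spheres, once~$\zero$ and~$\one$ are adjoined.
The first theorem solves the unrestricted problem for all of these.

\begin{theorem}\label{thm:main}
Let~$P$ be a Gorenstein* poset.
Then every subposet~$Q\subseteq\Pb$ satisfies
$$
|\mu(Q)|\leq b(Q)\leq|\mu(P_{\odd})|=|\mu(P_{\even})|.
$$
If~$P$ is a lattice, then~$b(Q)=|\mu(P_{\odd})|$ if and only if~$Q=P_{\odd}$ or~$Q=P_{\even}$.
\end{theorem}

For~$P=B_n$, Theorem~\ref{thm:main} says that
$$
|\mu(Q)|\leq E_n
$$
for every family~$Q$ of nonempty proper subsets of an $n$-element set, with equality only for the two parity classes.
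In general, the maximum is the sum of the coefficients of the $cd$-index of~$P$.

Our argument is not confined to spheres.
Suppose that the cells of a Cohen--Macaulay regular cell complex are split into two classes~$Q$ and~$Q^c$.
Remark~\ref{rem:CM} shows that~$b(Q)+b(Q^c)$ is largest when the cells are split by the parity of their dimension.

The second theorem concerns individual Betti numbers.
Let~$B_n(q)$ be the lattice of subspaces of~$\mathbb F_q^n$.
An arbitrary subposet can have homology in many degrees, while a rank selection~$P_S$ of~$B_n$ or~$B_n(q)$ has homology only in degree~$|S|-1$.

\begin{theorem}\label{thm:degree}
Let~$n\geq1$, let~$P$ be~$B_n$ or~$B_n(q)$, and let~$Q\subseteq\Pb$.
Then, for~$0\leq k\leq n-1$,
$$
b_{k-1}(Q)\leq\max_{|S|=k}|\mu(P_S)|
\qquad\text{and}\qquad
b(Q)\leq\max_{S}|\mu(P_S)|,
$$
where~$S$ runs over subsets of~$\{1,\ldots,n-1\}$.
If~$P=B_n(q)$ and~$q\geq3$, then
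$$
|\mu(Q)|\leq b(Q)\leq q^{\binom n2},
$$
and~$b(Q)=q^{\binom n2}$ if and only if~$Q=\Pb$.
\end{theorem}

For~$q=2$, the theorem reduces the problem to rank selections, but we do not identify the best one.

Our proof resembles in outline the one by which Choi and Yoon~\cite{Choi-Yoon2026} proved a Tur\'an theorem for graph $a$-numbers, which are absolute M\"obius numbers of certain subposets of Boolean lattices.
They replace the M\"obius number by a homological upper bound that is exact on the expected extremal objects.
They then prove a symmetrization inequality, which bounds the new invariant by an average over two modified objects.
Their subposets lie in the even ranks, so they can compare top cycles along an inclusion.
No such inclusion is available for an arbitrary subposet.
We use instead the total Betti number with coefficients in a sheaf, and we symmetrize it over a sheaf and its dual.
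The sheaves, their duals and the generic surjection of Proposition~\ref{prop:Karu} come from Karu's work~\cite{Karu2006}; see also~\cite{Ehrenborg-Karu2007,Murai-Yanagawa2014}.
The new ingredient is Theorem~\ref{thm:sym}, which uses this surjection to control subposets that are not unions of ranks.

Section~\ref{sec:bound} sets up the upper bound and proves an Alexander duality for it.
Section~\ref{sec:sym} establishes the symmetrization inequality.
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} by induction on the rank.
Section~\ref{sec:degree}, which is independent of the preceding three sections, proves Theorem~\ref{thm:degree} and lists some values.

\section{A homological upper bound for M\"obius numbers}\label{sec:bound}

By Hall's theorem~\cite[Section~3.8]{Stanley2012},~$\mu(Q)$ is the reduced Euler characteristic of~$\Delta(Q)$.
Hence~$|\mu(Q)|\leq b(Q)$.
In this section, we extend~$b(Q)$ to coefficients in a sheaf.
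The constructions are those of~\cite{Karu2006,Murai-Yanagawa2014}, and we include proofs in the form that we need.
Extending the field changes no Betti number, so we assume that~$\kk$ is infinite.

A \emph{quasi CW-poset} is a poset~$\Lambda$ with a least element~$\zero$ such that~$[\zero,y]$ is Gorenstein* for every~$y>\zero$.
Fix such a poset, let~$\rho(y)$ be the rank of~$[\zero,y]$, and put~$\Lambda^+=\Lambda\setminus\{\zero\}$.
For~$Q\subseteq\Lambda^+$, put~$Q^c=\Lambda^+\setminus Q$.
We write~$x\lessdot y$ if~$y$ covers~$x$.
The largest element of a chain~$\gamma\subseteq\Lambda^+$ is denoted by~$\tp\gamma$, with~$\tp\varnothing=\zero$.

A \emph{sheaf}~$\cF$ on~$\Lambda$ consists of finite-dimensional vector spaces~$\cF_x$ for~$x\in\Lambda$ and restriction maps~$\res^y_x\colon\cF_y\to\cF_x$ for~$x\leq y$, which are compatible with composition and are the identity for~$x=y$.
Let~$\kk_\Lambda$ be the constant sheaf with stalk~$\kk$.
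Its subsheaves supported on~$[\zero,y]$ and on~$[\zero,y)$ are denoted by~$\kk_{\leq y}$ and~$\kk_{<y}$.

\begin{definition}\label{def:b}
For~$Q\subseteq\Lambda^+$ and a sheaf~$\cF$, let
$$
C(Q;\cF)=\bigoplus_{\gamma}\cF_{\tp\gamma}\cdot\gamma,
$$
where~$\gamma$ runs over the chains of~$Q$, including the empty chain, and has degree~$|\gamma|$.
For~$\gamma=\{x_1<\cdots<x_k\}$, the differential is
$$
\partial(f\cdot\gamma)=\sum_{i=1}^k(-1)^{i-1}\res(f)\cdot(\gamma\setminus\{x_i\}),
$$
where~$f$ is restricted to the top of the new chain.
Let~$H(Q;\cF)$ be the direct sum of the homology groups of this complex.
Put~$b(Q;\cF)=\dim H(Q;\cF)$, and let~$\chi(Q;\cF)$ be the Euler characteristic of~$C(Q;\cF)$.
\end{definition}

The functor~$C(Q;-)$ is exact, so~$\chi(Q;-)$ is additive on short exact sequences.
For the constant sheaf, we have~$b(Q;\kk_\Lambda)=b(Q)$ and~$\chi(Q;\kk_\Lambda)=-\mu(Q)$.
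If~$y\in Q$, then~$\Delta(Q\cap(\zero,y])$ is a cone.
Therefore
\begin{equation}\label{eq:cone}
H(Q;\kk_{\leq y})=0\quad\text{if }y\in Q,
\qquad
C(Q;\kk_{\leq y})=C(Q;\kk_{<y})\quad\text{if }y\in Q^c.
\end{equation}

Next we define cellular complexes.
For~$y\in\Lambda$ and a chain~$\gamma\subseteq(\zero,y]$, let~$N_y^\gamma$ be the subquotient of~$C(\Lambda^+;\kk_\Lambda)$ spanned by the chains that contain~$\gamma$ and have top~$y$.
For~$y>\zero$, this is, up to a shift and signs, the augmented chain complex of the link of~$\gamma\setminus\{y\}$ in the homology sphere~$\Delta((\zero,y))$.
Hence the homology of~$N_y^\gamma$ is one-dimensional and lies in the top degree~$\rho(y)$.
Choose a nonzero cycle~$o_y$ of degree~$\rho(y)$ in~$N_y^\varnothing$, taking for~$o_{\zero}$ the empty chain.
The fundamental cycle of a homology sphere involves every facet, so every maximal chain of~$(\zero,y]$ occurs in~$o_y$.
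Thus the image of~$o_y$ generates the homology of each~$N_y^\gamma$.

Regard~$o_y$ as an element of~$C(\Lambda^+;\kk_\Lambda)$.
In~$\partial o_y$, the terms with top~$y$ cancel.
Since~$\partial^2o_y=0$, the terms with a given top~$x\lessdot y$ form a cycle of~$N_x^\varnothing$.
Hence there are nonzero scalars~$[y:x]$ such that
$$
\partial o_y=\sum_{x\lessdot y}[y:x]\,o_x.
$$
For a sheaf~$\cF$ and~$x\in\Lambda$, define the complex
$$
K_x(\cF)=\bigoplus_{y\geq x}\cF_y\cdot y,
\qquad
\partial(f\cdot y)=\sum_{x\leq z\lessdot y}[y:z]\res^y_z(f)\cdot z,
$$
where~$y$ has degree~$\rho(y)$.
The functor~$K_x$ is exact, and the projection~$K_x(\cF)\to K_{x'}(\cF)$ is a chain map for~$x\leq x'$.
Similarly, let~$C^\gamma(\cF)$ be the quotient of~$C(\Lambda^+;\cF)$ spanned by the summands whose chain contains~$\gamma$.

\begin{lemma}\label{lem:subdivision}
For every chain~$\gamma\subseteq\Lambda^+$, the map~$f\cdot y\mapsto f\cdot o_y$ induces a quasi-isomorphism
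$$
K_{\tp\gamma}(\cF)\longrightarrow C^\gamma(\cF).
$$
These maps commute with the projections associated with inclusions of chains.
Moreover,~$K_x(\kk_{\leq y})$ is acyclic unless~$x=y$, in which case it is~$\kk$ in degree~$\rho(y)$.
\end{lemma}
\begin{proof}
By the definition of~$[y:x]$, the formula defines a chain map~$K_{\zero}(\cF)\to C(\Lambda^+;\cF)$.
If~$y\not\geq\tp\gamma$, then no chain occurring in~$o_y$ contains~$\gamma$.
So the map passes to the quotients, compatibly with the projections.
Filter the source by the rank of~$y$ and the target by the rank of the top of a chain.
The associated graded map is the sum over~$y\geq\tp\gamma$ of the maps~$\cF_y\cdot y\to\cF_y\otimes N_y^\gamma$, and each of these is a quasi-isomorphism.

The last statement is immediate unless~$x<y$.
In that case, take~$\gamma=\{x\}\setminus\{\zero\}$.
Then~$C^\gamma(\kk_{\leq y})$ is a shifted augmented chain complex of a cone with apex~$y$, so it is acyclic.
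\end{proof}

\begin{definition}\label{def:CM}
A sheaf~$\cF$ is \emph{Cohen--Macaulay of rank~$m$} if~$\cF_y=0$ for~$\rho(y)>m$ and every~$K_x(\cF)$ has homology only in degree~$m$.
For such a sheaf, put~$Z_x=H_m(K_x(\cF))$.
The \emph{dual sheaf}~$\cF^\vee$ has stalks~$\cF^\vee_x=Z_x^*$, and its restriction maps are the transposes of the projections~$Z_x\to Z_{x'}$ for~$x\leq x'$.
\end{definition}

The zero sheaf is Cohen--Macaulay of every rank.
By Lemma~\ref{lem:subdivision}, the sheaf~$\kk_{\leq y}$ is Cohen--Macaulay of rank~$\rho(y)$.

\begin{example}\label{ex:constant}
The complex~$C^\gamma(\kk_\Lambda)$ computes the reduced homology of the link of~$\gamma$ in~$\Delta(\Lambda^+)$.
So if~$\Delta(\Lambda^+)$ is a Cohen--Macaulay complex of dimension~$m-1$, then~$\kk_\Lambda$ is Cohen--Macaulay of rank~$m$.

Suppose in particular that~$\Lambda=P\setminus\{\one\}$, where~$P$ is Gorenstein* of rank~$m+1$.
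Then every~$Z_x$ is one-dimensional.
The poset~$P$ is itself a quasi CW-poset, and the cycle~$\sum_{\sigma\lessdot\one}[\one:\sigma]\,\sigma$ in~$Z_{\zero}$ has a nonzero projection to every~$Z_x$.
Hence~$\kk_\Lambda^\vee\cong\kk_\Lambda$.
\end{example}

The following form of Alexander duality exchanges complementation of subposets with duality of sheaves.

\begin{proposition}\label{prop:duality}
Let~$\cF$ be Cohen--Macaulay of rank~$m$, and let~$Q\subseteq\Lambda^+$.
Then
$$
b(Q;\cF^\vee)=b(Q^c;\cF)
\qquad\text{and}\qquad
\chi(Q;\cF^\vee)=(-1)^m\chi(Q^c;\cF).
$$
\end{proposition}
\begin{proof}
Consider the double complex~$\bigoplus_\gamma C^\gamma(\cF)$, where~$\gamma$ runs over the chains of~$Q$.
One differential is~$\partial$.
The other is the sum of the projections~$C^\gamma(\cF)\to C^{\gamma\cup\{v\}}(\cF)$, with the signs of the simplicial coboundary of~$\Delta(Q)$.
The summand of~$C^\gamma(\cF)$ indexed by a chain~$\delta\supseteq\gamma$ has total degree~$|\delta|-|\gamma|$.

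Fix~$\delta$.
Under the second differential, the summands indexed by~$\delta$ form the tensor product of~$\cF_{\tp\delta}$ with the augmented cochain complex of the full simplex on~$\delta\cap Q$.
This is exact unless~$\delta\subseteq Q^c$.
So the inclusion of~$C(Q^c;\cF)$ into~$C^\varnothing(\cF)$ induces a quasi-isomorphism to the total complex.

Now fix~$\gamma$ instead.
By Lemma~\ref{lem:subdivision}, the homology of~$C^\gamma(\cF)$ is~$Z_{\tp\gamma}$ in degree~$m$, compatibly with the projections.
So the total complex has the same homology as~$\bigoplus_\gamma Z_{\tp\gamma}$, with~$\gamma$ in degree~$m-|\gamma|$.
This last complex is the linear dual of~$C(Q;\cF^\vee)$.
Therefore
$$
H_j(C(Q^c;\cF))\cong H_{m-j}(C(Q;\cF^\vee))^*
$$
for all~$j$, and both identities follow.
\end{proof}

\section{Symmetrization by duality}\label{sec:sym}

In this section,~$\cF$ is a Cohen--Macaulay sheaf of rank~$m\geq1$.
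The letter~$\sigma$ denotes an element of rank~$m$, and~$\tau$ denotes an element of rank~$m-1$.
We bound~$b(Q;\cF)+b(Q;\cF^\vee)$ in terms of two sheaves of smaller rank that do not depend on~$Q$.

Let~$\cG$ be a sheaf that vanishes in ranks above~$m$.
Let~$\cG'$ be the subsheaf that agrees with~$\cG$ in ranks below~$m$ and vanishes elsewhere.
Put
$$
\cA(\cG)=\bigoplus_\sigma\cG_\sigma\otimes\kk_{\leq\sigma}
\qquad\text{and}\qquad
\cE(\cG)=\cA(\cG)'=\bigoplus_\sigma\cG_\sigma\otimes\kk_{<\sigma}.
$$
The restriction maps of~$\cG$ define a morphism~$\cA(\cG)\to\cG$, which is bijective on the stalks of rank~$m$.
Its kernel~$\cL(\cG)$ is therefore contained in~$\cE(\cG)$.
When this morphism is surjective, we have exact sequences
\begin{gather}
0\longrightarrow\cL(\cG)\longrightarrow\cA(\cG)\longrightarrow\cG\longrightarrow0,\label{eq:seqA}\\
0\longrightarrow\cL(\cG)\longrightarrow\cE(\cG)\longrightarrow\cG'\longrightarrow0.\label{eq:seqE}
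\end{gather}

\begin{lemma}\label{lem:pieces}
The following statements hold.
\begin{enumerate}
\item\label{pieces1} If~$\rho(x)<m$, then~$\cF_x$ is spanned by the images of the stalks~$\cF_y$ with~$x\lessdot y$.
\item\label{pieces2} The sequences~\eqref{eq:seqA} and~\eqref{eq:seqE} are exact for~$\cG=\cF$ and for~$\cG=\cF^\vee$.
\item\label{pieces3} The sheaves~$\cF'$,~$\kk_{<\sigma}$,~$\cE(\cF)$ and~$\cL(\cF^\vee)$ are Cohen--Macaulay of rank~$m-1$.
\item\label{pieces4} We have~$\cF^\vee_\sigma=\cF_\sigma^*$, and~$\cL(\cF^\vee)_\tau$ is the image of the injective map
$$
\cF_\tau^*\longrightarrow\bigoplus_{\sigma\gtrdot\tau}\cF_\sigma^*,
\qquad
\xi\longmapsto\bigl([\sigma:\tau]\,\xi\circ\res^\sigma_\tau\bigr)_\sigma.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Statement~\eqref{pieces1} says that~$K_x(\cF)$ has no homology in its lowest degree~$\rho(x)$.
Applying it repeatedly shows that~$\cA(\cF)\to\cF$ is surjective.

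The complex~$K_x(\cF')$ is the part of~$K_x(\cF)$ in degrees at most~$m-1$, so it has no homology below degree~$m-1$.
Thus~$\cF'$ is Cohen--Macaulay of rank~$m-1$.
The same argument applies to~$\kk_{<\sigma}=(\kk_{\leq\sigma})'$, and hence to~$\cE(\cF)$.

For~$0\leq j\leq m$, put
$$
\cR_j=\bigoplus_{\rho(y)=j}\cF_y^*\otimes\kk_{\leq y}.
$$
The stalk of~$\cR_j$ at~$x$ is the dual of the degree~$j$ part of~$K_x(\cF)$.
Since~$\cF$ is Cohen--Macaulay, transposing the differentials gives an exact sequence of sheaves
$$
0\longrightarrow\cR_0\longrightarrow\cdots\longrightarrow\cR_{m-1}\longrightarrow\cR_m\longrightarrow\cF^\vee\longrightarrow0.
$$
Here~$Z_\sigma=\cF_\sigma$, and~$\cR_m\to\cF^\vee$ is the morphism~$\cA(\cF^\vee)\to\cF^\vee$.
This completes the proof of~\eqref{pieces2}, and it gives a resolution
$$
0\longrightarrow\cR_0\longrightarrow\cdots\longrightarrow\cR_{m-1}\longrightarrow\cL(\cF^\vee)\longrightarrow0.
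$$
Taking stalks at~$\tau$ proves~\eqref{pieces4}.

Finally, apply~$K_x$ to this resolution.
By Lemma~\ref{lem:subdivision}, the complex~$K_x(\cR_j)$ is acyclic unless~$j=\rho(x)$, and then its homology lies in degree~$\rho(x)$.
Hence~$K_x(\cL(\cF^\vee))$ has homology only in degree~$\rho(x)+(m-1-\rho(x))=m-1$.
\end{proof}

A family of linear maps~$T_\sigma\colon\cF_\sigma^*\to\cF_\sigma$ defines a morphism~$T\colon\cE(\cF^\vee)\to\cE(\cF)$.
Let~$\varphi$ be the composite
$$
\cL(\cF^\vee)\longrightarrow\cE(\cF^\vee)\xrightarrow{\ T\ }\cE(\cF)\longrightarrow\cF'.
$$
The next proposition is a version of the main step in~\cite{Karu2006}.

\begin{proposition}\label{prop:Karu}
There are isomorphisms~$T_\sigma$ for which~$\varphi$ is surjective and its kernel~$\cD$ is Cohen--Macaulay of rank~$m-2$.
If~$m=1$, then~$\cD=0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:pieces}\eqref{pieces4}, the map on the stalk at~$\tau$ is
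$$
\varphi_\tau\colon\cF_\tau^*\longrightarrow\cF_\tau,
\qquad
\xi\longmapsto\sum_{\sigma\gtrdot\tau}[\sigma:\tau]\res^\sigma_\tau T_\sigma(\xi\circ\res^\sigma_\tau).
$$
Fix~$\tau$.
By Lemma~\ref{lem:pieces}\eqref{pieces1}, there are elements~$\sigma_i\gtrdot\tau$ and vectors~$f_i\in\cF_{\sigma_i}$ whose restrictions~$v_i$ form a basis of~$\cF_\tau$.
For the choice
$$
T_\sigma(\eta)=[\sigma:\tau]^{-1}\sum_{i:\,\sigma_i=\sigma}\eta(f_i)f_i
\qquad(\sigma\gtrdot\tau),
$$
we get~$\varphi_\tau(\xi)=\sum_i\xi(v_i)v_i$, which is invertible.
Thus~$\det\varphi_\tau$ is a nonzero polynomial in the entries of the maps~$T_\sigma$.
So is each~$\det T_\sigma$.
Since~$\kk$ is infinite, there is one choice for which all~$T_\sigma$ and all~$\varphi_\tau$ are invertible.

For this choice,~$\varphi$ is surjective, because the stalks of rank~$m-1$ generate~$\cF'$ by Lemma~\ref{lem:pieces}\eqref{pieces1}.
The kernel~$\cD$ vanishes in ranks at least~$m-1$, so~$K_x(\cD)$ vanishes in degrees above~$m-2$.
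For~$j<m-2$, both outer terms of the exact sequence
$$
H_{j+1}(K_x(\cF'))\longrightarrow H_j(K_x(\cD))\longrightarrow H_j(K_x(\cL(\cF^\vee)))
$$
vanish by Lemma~\ref{lem:pieces}\eqref{pieces3}.
Hence~$\cD$ is Cohen--Macaulay of rank~$m-2$.
\end{proof}

Fix such a choice of~$T$, and use it to identify~$\cE(\cF^\vee)$ with~$\cE=\cE(\cF)$.
We then have the exact sequence
\begin{equation}\label{eq:seqD}
0\longrightarrow\cD\longrightarrow\cL(\cF^\vee)\xrightarrow{\ \varphi\ }\cF'\longrightarrow0.
\end{equation}
The identification acts separately on the summand of each~$\sigma$.
It therefore respects the splitting of~$\cE$ defined by any subposet, and this is what yields the following inequality.

\begin{theorem}\label{thm:sym}
For every~$Q\subseteq\Lambda^+$,
$$
b(Q;\cF)+b(Q;\cF^\vee)\leq b(Q;\cE)+b(Q;\cD).
$$
\end{theorem}
\begin{proof}
We abbreviate~$H(Q;\cG)$ to~$H(\cG)$ and~$b(Q;\cG)$ to~$b(\cG)$.
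If a morphism~$\psi\colon\cG_1\to\cG_2$ is injective with cokernel~$\cG$, or surjective with kernel~$\cG$, then the long exact sequence gives
\begin{equation}\label{eq:rank}
b(\cG)=b(\cG_1)+b(\cG_2)-2\rank\psi_*,
\end{equation}
where~$\psi_*\colon H(\cG_1)\to H(\cG_2)$ is the induced map.

Put~$W=H(\cE)$.
Write~$W=W_1\oplus W_2$, where~$W_1$ comes from the summands of~$\cE$ with~$\sigma\in Q$ and~$W_2$ comes from those with~$\sigma\in Q^c$.
Let~$p\colon W\to W_2$ be the projection.
Let~$I$ and~$J$ be the images in~$W$ of~$H(\cL(\cF))$ and~$H(\cL(\cF^\vee))$, respectively.

Let~$\cG$ be~$\cF$ or~$\cF^\vee$.
By~\eqref{eq:cone}, the space~$H(\cA(\cG))$ is identified with~$W_2$, and the inclusion~$\cE\to\cA(\cG)$ induces~$p$.
Applying~\eqref{eq:rank} to~\eqref{eq:seqA}, we obtain
\begin{align}
b(\cF)&=b(\cL(\cF))+\dim W_2-2\dim p(I),\label{eq:bF}\\
b(\cF^\vee)&=b(\cL(\cF^\vee))+\dim W_2-2\dim p(J).\label{eq:bFdual}
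\end{align}

By~\eqref{eq:seqE}, the kernel of~$W\to H(\cF')$ is~$I$, and
$$
b(\cF')=b(\cL(\cF))+\dim W-2\dim I.
$$
The map~$\varphi_*$ factors through~$W$, so its rank is~$\dim(I+J)-\dim I$.
Applying~\eqref{eq:rank} to~\eqref{eq:seqD} and substituting the formula for~$b(\cF')$ gives
\begin{equation}\label{eq:bD}
b(\cD)=b(\cL(\cF^\vee))+b(\cL(\cF))+\dim W-2\dim(I+J).
\end{equation}
Since~$b(\cE)=\dim W$, equations~\eqref{eq:bF}, \eqref{eq:bFdual} and~\eqref{eq:bD} combine to
\begin{multline*}
b(\cE)+b(\cD)-b(\cF)-b(\cF^\vee)\\
=2\bigl(\dim W_1+\dim p(I)+\dim p(J)-\dim(I+J)\bigr).
\end{multline*}
The kernel of~$p$ is~$W_1$, so
$$
\dim(I+J)\leq\dim W_1+\dim p(I+J)\leq\dim W_1+\dim p(I)+\dim p(J).
$$
Hence the difference is nonnegative.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first compute how the alternating rank selections behave under the passage from~$\cF$ to~$\cE$ and~$\cD$.
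For an integer~$m$, let
$$
X_m=\{x\in\Lambda^+\mid\rho(x)\equiv m\pmod 2\}.
$$
Thus~$X_m^c=X_{m-1}$.
For a sheaf~$\cF$, define
$$
\nu_m(\cF)=(-1)^{\lceil m/2\rceil}\chi(X_m;\cF)+(-1)^{\lfloor m/2\rfloor}\chi(X_{m-1};\cF).
$$

\begin{lemma}\label{lem:nu}
Let~$\cF$ be Cohen--Macaulay of rank~$m\geq1$, and let~$\cE$ and~$\cD$ be as in Section~\ref{sec:sym}.
Then
$$
\nu_{m-1}(\cE)+\nu_{m-2}(\cD)=2\nu_m(\cF).
$$
\end{lemma}
\begin{proof}
Put~$s=(-1)^{\lceil m/2\rceil}$ and~$t=(-1)^{\lfloor m/2\rfloor}$, so that~$st=(-1)^m$.
Write~$u(\cG)=\chi(X_m;\cG)$ and~$v(\cG)=\chi(X_{m-1};\cG)$.
Then
\begin{gather*}
\nu_m(\cF)=s\,u(\cF)+t\,v(\cF),\\
\nu_{m-1}(\cE)=-s\,u(\cE)+t\,v(\cE),
\qquad
\nu_{m-2}(\cD)=-s\,u(\cD)-t\,v(\cD).
\end{gather*}

The set~$X_m$ contains every element of rank~$m$, and~$X_{m-1}$ contains none.
So for~$\cG\in\{\cF,\cF^\vee\}$, equations~\eqref{eq:cone} and~\eqref{eq:seqA} give
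$$
u(\cL(\cG))=-u(\cG)
\qquad\text{and}\qquad
v(\cL(\cG))=v(\cE)-v(\cG).
$$
By~\eqref{eq:seqE} and~\eqref{eq:seqD}, each of~$u$ and~$v$ takes the same value on~$\cE\oplus\cD$ as on~$\cL(\cF)\oplus\cL(\cF^\vee)$.
It follows that
$$
u(\cE)+u(\cD)=-u(\cF)-u(\cF^\vee)
\qquad\text{and}\qquad
v(\cE)-v(\cD)=v(\cF)+v(\cF^\vee).
$$
Therefore
$$
\nu_{m-1}(\cE)+\nu_{m-2}(\cD)=\nu_m(\cF)+s\,u(\cF^\vee)+t\,v(\cF^\vee).
$$
By Proposition~\ref{prop:duality}, we have~$s\,u(\cF^\vee)=t\,v(\cF)$ and~$t\,v(\cF^\vee)=s\,u(\cF)$.
This proves the lemma.
\end{proof}

For~$Q\subseteq\Lambda^+$ and a sheaf~$\cF$, put
$$
\widehat b(Q;\cF)=b(Q;\cF)+b(Q^c;\cF).
$$

\begin{proposition}\label{prop:sheaf}
Let~$\cF$ be Cohen--Macaulay of rank~$m\geq0$, and let~$Q\subseteq\Lambda^+$.
\begin{enumerate}
\item\label{sheaf1} We have~$\widehat b(Q;\cF)\leq\nu_m(\cF)$.
\item\label{sheaf2} Equality holds for~$Q=X_m$.
Moreover,~$b(X_j;\cF)=|\chi(X_j;\cF)|$ for every~$j$.
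\item\label{sheaf3} If~$m\geq1$ and equality holds in~\eqref{sheaf1}, then
$\widehat b(Q;\kk_{<\sigma})=\nu_{m-1}(\kk_{<\sigma})$
for every~$\sigma$ of rank~$m$ with~$\cF_\sigma\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove~\eqref{sheaf1} by induction on~$m$.
If~$m=0$, then both sides equal~$2\dim\cF_{\zero}$.
Let~$m\geq1$.
Proposition~\ref{prop:duality} and Theorem~\ref{thm:sym} give
$$
\widehat b(Q;\cF)=b(Q;\cF)+b(Q;\cF^\vee)\leq b(Q;\cE)+b(Q;\cD).
$$
The left-hand side does not change when~$Q$ is replaced by~$Q^c$.
Adding the inequalities for~$Q$ and~$Q^c$, we obtain
\begin{equation}\label{eq:induction}
2\,\widehat b(Q;\cF)
\leq\widehat b(Q;\cE)+\widehat b(Q;\cD)
\leq\nu_{m-1}(\cE)+\nu_{m-2}(\cD)
=2\nu_m(\cF).
\end{equation}
The equality is Lemma~\ref{lem:nu}.
The second inequality is the induction hypothesis, which applies by Lemma~\ref{lem:pieces}\eqref{pieces3} and Proposition~\ref{prop:Karu}; recall that~$\cD=0$ when~$m=1$.
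This proves~\eqref{sheaf1}.

Next, by the definition of~$\nu_m$ and by~\eqref{sheaf1},
$$
\nu_m(\cF)\leq|\chi(X_m;\cF)|+|\chi(X_{m-1};\cF)|\leq\widehat b(X_m;\cF)\leq\nu_m(\cF).
$$
So equality holds throughout, which proves~\eqref{sheaf2}.

Finally, equality in~\eqref{eq:induction} forces~$\widehat b(Q;\cE)=\nu_{m-1}(\cE)$.
The sheaf~$\cE$ is a direct sum of copies of the sheaves~$\kk_{<\sigma}$ with~$\cF_\sigma\neq0$.
Each of them satisfies~\eqref{sheaf1}, so each satisfies it with equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let~$P$ have rank~$m+1$, and put~$\Lambda=P\setminus\{\one\}$.
By Example~\ref{ex:constant}, the sheaf~$\kk_\Lambda$ is Cohen--Macaulay of rank~$m$ and is isomorphic to its dual.
Proposition~\ref{prop:duality} therefore gives~$b(Q)=b(Q^c)$ for all~$Q\subseteq\Pb$.
By Proposition~\ref{prop:sheaf},
$$
2b(Q)\leq\nu_m(\kk_\Lambda)=2b(P_{\odd})=2b(P_{\even}),
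$$
and~$b(P_{\odd})=|\mu(P_{\odd})|$ and~$b(P_{\even})=|\mu(P_{\even})|$.
This proves the inequality, and shows that~$P_{\odd}$ and~$P_{\even}$ attain the bound.

Now let~$P$ be a lattice, and let~$Q$ maximize~$b$.
We show by induction on~$m$ that~$Q$ is~$P_{\odd}$ or~$P_{\even}$.
The case~$m=0$ is trivial.
If~$m=1$, then~$\Pb$ consists of two incomparable elements, and~$b(Q)=1$ only for~$Q=\varnothing$ and~$Q=\Pb$.
If~$m=2$, then~$\Delta(\Pb)$ is a cycle of length~$2k$, and~$k\geq3$ because~$P$ is a lattice.
Since~$b(Q)=k-1\geq2$, the complex~$\Delta(Q)$ has~$k$ components.
So~$Q$ consists of every second vertex of the cycle.

Suppose that~$m\geq3$.
For each coatom~$\sigma$, Proposition~\ref{prop:sheaf}\eqref{sheaf3} shows that~$Q\cap(\zero,\sigma)$ maximizes~$b$ in the Gorenstein* lattice~$[\zero,\sigma]$.
By induction, it is one of the two alternating rank selections of that lattice.
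Thus~$Q$ contains exactly one of~$x$ and~$y$ whenever~$x\lessdot y$ in~$\Pb$ and~$\rho(y)<m$.
Reversing the order of~$P$ changes no order complex, so the same holds whenever~$x\lessdot y$ in~$\Pb$ and~$\rho(x)>1$.
Since~$m\geq3$, every cover relation of~$\Pb$ is of one of these two kinds.
The Hasse diagram of~$\Pb$ is connected, so~$Q$ is one of its two color classes~$P_{\odd}$ and~$P_{\even}$.
\end{proof}

\begin{remark}\label{rem:CM}
Let~$\Lambda^+$ be the poset of cells of a finite Cohen--Macaulay regular cell complex.
By Example~\ref{ex:constant}, Proposition~\ref{prop:sheaf} applies to~$\kk_\Lambda$.
It gives
$$
b(Q)+b(Q^c)\leq b(X_0)+b(X_1)
$$
for every set~$Q$ of cells, where~$X_0$ and~$X_1$ are the sets of cells of odd and of even dimension.
\end{remark}

\begin{remark}\label{rem:cd}
The $cd$-index of~$P$ is obtained by writing~$\sum_S|\mu(P_S)|\,w_S$ as a polynomial in~$\mathbf c=\mathbf a+\mathbf b$ and~$\mathbf d=\mathbf{ab}+\mathbf{ba}$.
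Here~$w_S$ is the word of length~$m$ with~$\mathbf b$ in the positions of~$S$ and~$\mathbf a$ elsewhere.
The expansion of each $cd$-monomial contains each alternating word of its degree exactly once.
So the bound in Theorem~\ref{thm:main} is the sum of the coefficients of the $cd$-index; compare~\cite{Readdy1995}.
For~$P=B_n$, the number~$|\mu(P_S)|$ counts the permutations with descent set~$S$~\cite[Section~3.13]{Stanley2012}, and the bound is~$E_n$.
Table~\ref{tab:polytopes} lists some values.
\end{remark}

\begin{table}[htbp]
\centering
\begin{tabular}{lrrrrr}
\toprule
dimension & 2 & 3 & 4 & 5 & 6 \\
\midrule
simplex & 2 & 5 & 16 & 61 & 272 \\
cube or cross-polytope & 3 & 11 & 57 & 361 & 2763 \\
\bottomrule
\end{tabular}
\caption{The maximum of~$|\mu(Q)|$ over all sets~$Q$ of nonempty proper faces.}
\label{tab:polytopes}
\end{table}

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

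For~$B_n$ and~$B_n(q)$, we can symmetrize over the automorphism group.
We combine the Morse inequality of a shelling with an average over maximal chains, in the spirit of Lubell's proof of Sperner's theorem~\cite{Lubell1966}.

Let~$P$ be~$B_n$ or~$B_n(q)$, and let~$\Gamma$ be the symmetric group or the general linear group, respectively.
Then~$\Gamma$ acts transitively on the set~$\mathcal M$ of maximal chains of~$\Pb$.
The complex~$\Delta(\Pb)$ is shellable~\cite{Bjorner1980}.
This means that there are an ordering~$c_1,\ldots,c_N$ of~$\mathcal M$ and subchains~$R(c_i)\subseteq c_i$ with the following property.
The subchains of~$c_i$ that lie in none of~$c_1,\ldots,c_{i-1}$ are exactly those containing~$R(c_i)$.
For a chain~$\gamma$, write~$\rho(\gamma)$ for its set of ranks.
For~$S\subseteq\{1,\ldots,n-1\}$, put
$$
\beta(S)=\#\{c\in\mathcal M\mid\rho(R(c))=S\}.
$$

\begin{lemma}\label{lem:Morse}
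For every~$Q\subseteq\Pb$ and~$k\geq0$,
$$
b_{k-1}(Q)\leq\#\{c\in\mathcal M\mid R(c)=c\cap Q,\ |R(c)|=k\}.
$$
Moreover,~$\beta(S)=b_{|S|-1}(P_S)=b(P_S)=|\mu(P_S)|$.
\end{lemma}
\begin{proof}
Filter~$\Delta(Q)$ by its intersections with the subcomplexes generated by~$c_1,\ldots,c_i$.
The faces added in step~$i$ are the chains~$\gamma$ with
$$
R(c_i)\subseteq\gamma\subseteq c_i\cap Q.
$$
If~$R(c_i)\not\subseteq Q$, then there are none.
If~$R(c_i)\subsetneq c_i\cap Q$, then they span an acyclic quotient complex.
If~$R(c_i)=c_i\cap Q$, then there is exactly one, of dimension~$|R(c_i)|-1$.
The long exact sequences of the filtration give the inequality.

For~$Q=P_S$, the last case occurs~$\beta(S)$ times, and always in dimension~$|S|-1$.
So there is no homology in any other degree, and comparing Euler characteristics proves the second statement.
\end{proof}

\begin{proposition}\label{prop:average}
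For every~$Q\subseteq\Pb$ and~$k\geq0$,
$$
b_{k-1}(Q)\leq\frac1N\sum_{\substack{c\in\mathcal M\\|c\cap Q|=k}}\beta(\rho(c\cap Q)).
$$
\end{proposition}
\begin{proof}
For~$g\in\Gamma$, the posets~$Q$ and~$gQ$ are isomorphic.
Apply Lemma~\ref{lem:Morse} to~$gQ$, keeping the shelling fixed.
A subchain of a maximal chain is determined by its ranks.
So for~$c'\in\mathcal M$, the condition~$R(c')=c'\cap gQ$ is equivalent to
$$
\rho(R(c'))=\rho\bigl((g^{-1}c')\cap Q\bigr).
$$
If~$g$ is uniformly distributed on~$\Gamma$, then~$g^{-1}c'$ is uniformly distributed on~$\mathcal M$.
Averaging over~$g$ therefore gives
$$
b_{k-1}(Q)\leq\frac1N\,\#\bigl\{(c',c)\in\mathcal M^2\bigm|\rho(R(c'))=\rho(c\cap Q),\ |c\cap Q|=k\bigr\}.
$$
For each~$c$ with~$|c\cap Q|=k$, there are~$\beta(\rho(c\cap Q))$ choices of~$c'$.
\end{proof}

For a permutation~$w\in\mathfrak S_n$, let~$\Des(w)$ be its descent set and~$\inv(w)$ its number of inversions.
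For~$P=B_n(q)$, we use the classical formula~\cite[Section~3.13]{Stanley2012}
\begin{equation}\label{eq:q-descent}
|\mu(P_S)|=\sum_{\substack{w\in\mathfrak S_n\\\Des(w)=S}}q^{\inv(w)}.
\end{equation}

\begin{lemma}\label{lem:q}
Let~$P=B_n(q)$ with~$q\geq3$.
Then~$\beta(S)\leq q^{\binom n2}$, with equality if and only if~$S=\{1,\ldots,n-1\}$.
\end{lemma}
\begin{proof}
Put~$z=1/q$, and let~$g_n(U)$ be the sum of~$z^{\inv(w)}$ over all~$w\in\mathfrak S_n$ with~$\Des(w)=U$.
Replacing each letter~$i$ by~$n+1-i$ in~\eqref{eq:q-descent} gives
$$
\beta(S)=q^{\binom n2}g_n(\{1,\ldots,n-1\}\setminus S).
$$
Since~$g_n(\varnothing)=1$, it suffices to prove that~$g_n(U)<1$ for~$U\neq\varnothing$.

Let~$\ell=\max U$.
A permutation~$w$ with descent set~$U$ is determined by the set~$A$ of its first~$\ell$ letters and by their relative order~$w'\in\mathfrak S_\ell$.
We have~$\Des(w')=U\setminus\{\ell\}$, and~$A\neq\{1,\ldots,\ell\}$ because~$\ell$ is a descent.
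Furthermore,
$$
\inv(w)=\inv(w')+\#\{(i,j)\mid i\in A,\ j\notin A,\ i>j\}.
$$
The generating function of the last statistic over all $\ell$-subsets~$A$ is that of the partitions inside an~$\ell\times(n-\ell)$ rectangle.
The excluded set corresponds to the empty partition.
Hence
$$
g_n(U)\leq\theta\,g_\ell(U\setminus\{\ell\}),
\qquad\text{where }\theta=\prod_{j\geq1}(1-z^j)^{-1}-1.
$$
Since~$z\leq1/3$, we have~$\prod_{j\geq1}(1-z^j)>1-\sum_{j\geq1}z^j\geq1/2$, and so~$\theta<1$.
By induction,~$g_n(U)\leq\theta^{|U|}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The sum in Proposition~\ref{prop:average} has at most~$N$ terms, each of the form~$\beta(S)=|\mu(P_S)|$ with~$|S|=k$.
This gives the bound on~$b_{k-1}(Q)$.
Summing Proposition~\ref{prop:average} over~$k$ gives
\begin{equation}\label{eq:total}
b(Q)\leq\frac1N\sum_{c\in\mathcal M}\beta(\rho(c\cap Q))\leq\max_S\beta(S).
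\end{equation}

Let~$P=B_n(q)$ with~$q\geq3$.
By Lemma~\ref{lem:q}, the maximum in~\eqref{eq:total} is~$q^{\binom n2}=b(\Pb)$.
If~$b(Q)$ equals this number, then the same lemma forces~$c\subseteq Q$ for every~$c\in\mathcal M$.
Hence~$Q=\Pb$.
\end{proof}

For~$P=B_n$, inequality~\eqref{eq:total} and the theorem of Niven and de~Bruijn give a second proof that~$b(Q)\leq E_n$.
Table~\ref{tab:degree} lists the maxima in the individual degrees.

\begin{table}[htbp]
\centering
\begin{tabular}{rrrrrrr}
\toprule
$n$ & $b_0$ & $b_1$ & $b_2$ & $b_3$ & $b_4$ & $b$ \\
\midrule
4 & 5 & 5 & 1 & 0 & 0 & 5 \\
5 & 9 & 16 & 9 & 1 & 0 & 16 \\
6 & 19 & 61 & 61 & 19 & 1 & 61 \\
7 & 34 & 169 & 272 & 169 & 34 & 272 \\
\bottomrule
\end{tabular}
\caption{The largest reduced Betti numbers of subposets of~$\overline{B_n}$.}
\label{tab:degree}
\end{table}

\begin{remark}
The hypothesis~$q\geq3$ cannot be removed from the last part of Theorem~\ref{thm:degree}.
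For~$P=B_4(2)$, there are~$15$ points,~$15$ planes and~$105$ incidences between them in the associated projective space.
So~$|\mu(P_{\{1,3\}})|=105-30+1=76$, whereas~$|\mu(\Pb)|=64$.
The other rank selections give~$1$,~$14$,~$34$ or~$56$.
By Theorem~\ref{thm:degree}, the maximum over all subposets of~$\Pb$ is therefore~$76$.
\end{remark}

\end{document}
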